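\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sC}{\mathscr C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bo}{\boldsymbol o}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Avg}{Avg}

\title[Poisson spacings by counting residue classes]
{A short proof of conditional Poisson spacings between sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freiberg, Kurlberg and Rosenzweig showed that an averaged Hardy--Littlewood
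hypothesis for sums of two squares forces the distinct energy levels of the
square billiard to have Poisson spacings. We give a short, self-contained proof
of their theorem under the same hypothesis. The mean value of the singular
series, which is the main difficulty, is reduced to counting the members of one
residue class in an interval. This also improves their relative error in that
mean value from $y^{-2/3+o(1)}$ to $y^{-1}(\log y)^{O(1)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Poisson statistics are what Berry and Tabor \cite{BT} predict for the spectrum of
a typical integrable system. In the square billiard, high multiplicities spoil
this prediction, but computations suggest that it is restored when each level is
counted only once \cite{CK,FKR}. In suitable units, one is then asking about the
gaps in
\[
 \bS:=\{a^2+b^2:a,b\in\ZZ\}.
\]
List the positive elements of $\bS$ as $s_1<s_2<\cdots$, let $N(x)$ be the number
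of them up to $x$, and put $R_1(x):=N(x)/x$. The mean gap up to $x$ is about
$1/R_1(x)$.

To a set $\bh$ of $k\ge1$ integers we attach the correlation function
\[
 R_k(\bh;x):=\frac1x\,\#\{1\le n\le x:n+\bh\subseteq\bS\},
\]
the local densities
\begin{equation}\label{eq:delta}
 \delta_{\bh}(p):=\lim_{\alpha\to\infty}
 \frac{\#\{0\le a<p^\alpha:a+\bh\subseteq\bS+p^\alpha\ZZ\}}{p^\alpha},
\end{equation}
and the singular series
\[
 \fS_{\bh}:=\prod_{p\not\equiv1\bmod4}
 \frac{\delta_{\bh}(p)}{\delta_{\{0\}}(p)^k}.
\]
(Lemma \ref{lem:local} shows that the limit and the product exist.)
Freiberg, Kurlberg and Rosenzweig \cite{FKR} conjecture that
$R_k(\bh;x)\sim\fS_{\bh}R_1(x)^k$ whenever $\fS_{\bh}>0$. Their theorem assumes
an averaged form of this relation. Write
\[
 \Delta^k:=\{t\in\RR^k:0<t_1<\cdots<t_k\}.
\]

\begin{hypothesis}[$k,\sC,\bo$]
Here $k\ge1$, the set $\sC\subseteq\Delta^k$ is bounded and convex, and $\bo$ is
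$\emptyset$ or $\{0\}$. Put $\kappa:=k+\#\bo$. As $x,y\to\infty$ with
$yR_1(x)\sim1$,
\[
 \sum_{(h_1,\ldots,h_k)\in y\sC\cap\ZZ^k}R_\kappa(\bo\cup\bh;x)
 =(1+o(1))\,R_1(x)^\kappa
 \sum_{(h_1,\ldots,h_k)\in y\sC\cap\ZZ^k}\fS_{\bo\cup\bh},
\]
where $\bh=\{h_1,\ldots,h_k\}$.
\end{hypothesis}

This is the hypothesis of \cite{FKR}, with their error term
$R_\kappa/R_1^\kappa-\fS$ written out. Whether or not $0$ is counted in $N(x)$
makes no difference to it, or to the following result, which is
\cite[Theorem 1.2]{FKR}.

\begin{theorem}\label{thm:main}
Fix integers $r\ge1$ and $m\ge0$, and positive reals
$\lambda,\lambda_1,\ldots,\lambda_r$. Let $x,y\to\infty$ with $yR_1(x)\sim1$.

\textup{(a)} If Hypothesis $(k,\sC,\{0\})$ holds for every $k\ge1$ and every
bounded convex $\sC\subseteq\Delta^k$, then
\[
 \frac{\#\{s_i\le x:s_{i+j}-s_{i+j-1}\le\lambda_jy\text{ for }1\le j\le r\}}{N(x)}
 \longrightarrow\prod_{j=1}^r\int_0^{\lambda_j}e^{-t}\,dt.
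\]

\textup{(b)} If Hypothesis $(k,\sC,\emptyset)$ holds for every $k\ge1$ and every
bounded convex $\sC\subseteq\Delta^k$, then
\[
 \frac{\#\{1\le n\le x:N(n+\lambda y)-N(n)=m\}}{x}
 \longrightarrow e^{-\lambda}\frac{\lambda^m}{m!}.
\]
\end{theorem}

As explained in \cite{FKR}, work of Rudnick and Uebersch\"ar \cite{RU} transfers
the spacing law to weakly coupled point scatterers on $\RR^2/\ZZ^2$.

All of the arithmetic in the proof lies in the next statement, which is
unconditional. It sharpens \cite[Proposition 1.3]{FKR}, where the error term is
$O(y^{k-2/3+o(1)})$.

\begin{proposition}\label{prop:mean}
For each $k\ge1$ there is a constant $A=A(k)$ with the following property. If
$\sC\subseteq\Delta^k$ is bounded and convex, and $\bo$ is $\emptyset$ or
$\{0\}$, then as $y\to\infty$,
\[
 \sum_{(h_1,\ldots,h_k)\in y\sC\cap\ZZ^k}\fS_{\bo\cup\bh}
 =y^k\vol(\sC)+O_{k,\sC}\big(y^{k-1}(\log y)^{A}\big).
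\]
\end{proposition}

\section{Discussion}\label{sec:discussion}

The model for these results is Gallagher's work on primes \cite{Gal}; see also
Kowalski \cite{Kow} for a probabilistic treatment. For sums of two squares, pairs
were studied first, by Connors and Keating \cite{CK} and by Smilansky \cite{Smi}.
The obstacle for general tuples is that $\delta_{\bh}(p)$ is not a periodic
function of $\bh$. In \cite{FKR} each local factor is written as a series of
differences of periodic approximations, and the product of these series is
estimated with separate arguments for small and large moduli.

The simplest earlier route that we know of is due to Ford \cite{For}, in the case
of primes. Heimrath \cite{Hei} has carried it out for binary quadratic forms, and
notes that the authors of \cite{FKR} had pointed out its applicability to sums of
two squares. One cuts the Euler product at a small multiple of $\log y$, controls
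the larger primes that divide some $h_i-h_j$, approximates the remaining factors
by periodic functions, and averages over a period, which must be small compared
with $y$. The relative error is $O(1/\log\log y)$. Heimrath obtains in this way a
generalization of Theorem \ref{thm:main}(b), under a uniform hypothesis.

Our argument needs no common period. We cut the product beyond the diameter of the
tuple, so that no discarded prime divides any $h_i-h_j$. The part we keep is the
normalized measure of an intersection of translates of one set, and the indicator
function of that set is an exact signed sum of indicators of residue classes. If
we pick one class for each shift and sum over a single shift, the error is at most
the reciprocal of the least common multiple of the moduli, \emph{however large
these are}. The reciprocals add up to a power of $\log y$. Thus we never truncate
a $p$-adic density, never estimate a local factor at a prime dividing $h_i-h_j$,
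and never count such primes.

Several ingredients are borrowed. Averaging over one shift at a time is an idea
of Pintz \cite{Pin}, who combines it with a cutoff of size $\log y$. Reading a
partial singular series as a sieve density is the basis of Ford's proof. With a
cutoff beyond the diameter of the tuple, it underlies the random model of Banks,
Ford and Tao \cite{BFT} and the finite sieve in \cite{Fre}. Local densities are
treated as Haar measures in \cite{Hei}. Expanding into residue classes and
applying the Chinese remainder theorem is the classical way to correlate sifted
sets, as in Mirsky's work on power-free numbers \cite{Mir}. Finally, Section
\ref{sec:deduce} is the standard inclusion--exclusion argument (compare
\cite[Appendix A]{KR} and \cite[Section 4]{FKR}), arranged to give both parts of
the theorem at once.

We have not tried to optimize $A$, but the logarithm cannot be dropped. Indeed,
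David, Devin, Nam and Schlitt \cite{DDNS} show that
$\sum_{h\ge1}\fS_{\{0,h\}}e^{-h/y}-y$ has order $\sqrt{\log y}$, and by partial
summation this rules out $A=0$ for $k=1$, $\bo=\{0\}$, $\sC=(0,1]$. Under the
generalized Riemann hypothesis, they also find the secondary term for sums over a
cube.

\section{Notation}\label{sec:notation}

The letter $p$ always denotes a prime with $p\not\equiv1\bmod4$. We write $\ZZ_p$
for the $p$-adic integers and $\mu_p$ for their Haar probability measure. Greatest
common divisors and least common multiples are written $(q,q')$ and $[q,q']$. The
symbol $\ind$ denotes the indicator of a set or of a condition, and $\vol$ is
Lebesgue measure. Subscripts on $O$ and $\ll$ list the parameters on which the
implied constant may depend. The only fact we use about the distribution of primes
is Mertens' bound $\sum_{p\le z}1/p\le\log\log z+O(1)$ for $z\ge3$.

\section{Deducing Theorem \ref{thm:main} from Proposition \ref{prop:mean}}
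\label{sec:deduce}

Take $\bo=\{0\}$ for part (a) and $\bo=\emptyset$ for part (b), and assume the
corresponding hypotheses. Let $\Avg$ denote the average over those integers
$1\le n\le x$ for which $n+\bo\subseteq\bS$. Their number is asymptotic to
$xR_1(x)^{\#\bo}$. Put
\[
 X_n:=\{h/y:h\ge1,\ n+h\in\bS\}.
\]
For every bounded convex $K\subseteq(0,\infty)^k$, we claim that
\begin{equation}\label{eq:corr}
 \Avg\#\{t\in K:t_1,\ldots,t_k\text{ are distinct points of }X_n\}
 \longrightarrow\vol(K).
\end{equation}
Splitting $K$ according to the order of the coordinates, and permuting the
coordinates in each piece, we may assume that $K\subseteq\Delta^k$. The left-hand
side is then
\[
 \frac{1+o(1)}{R_1(x)^{\#\bo}}
 \sum_{(h_1,\ldots,h_k)\in yK\cap\ZZ^k}R_{k+\#\bo}(\bo\cup\bh;x).
\]
By the hypothesis and Proposition \ref{prop:mean}, this equals
$(yR_1(x))^k(\vol(K)+o(1))$, which proves \eqref{eq:corr}. We also allow $k=0$,
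with $K$ a single point of volume $1$; then \eqref{eq:corr} is trivial.

\begin{proof}[Deduction of Theorem \ref{thm:main}]
Define a bounded convex set $B\subseteq\Delta^\ell$ and an affine function $w$ on
it as follows, with $t_0:=0$:
\begin{align*}
 \text{(a)}\quad&\ell=r,&
 B&=\{t:0<t_j-t_{j-1}\le\lambda_j\text{ for }1\le j\le r\},&w(t)&=t_r;\\
 \text{(b)}\quad&\ell=m,&
 B&=\{t:0<t_1<\cdots<t_m\le\lambda\},&w(t)&=\lambda.
\end{align*}
For $t\in B\cap X_n^\ell$, let $M_n(t)$ be the number of points of
$X_n\cap(0,w(t)]$ other than $t_1,\ldots,t_\ell$. In both cases,
\[
 Z_n:=\sum_{t\in B\cap X_n^\ell}\ind(M_n(t)=0)
\]
is the indicator of the event counted in the theorem (with $n=s_i$ in (a)). The
asserted limit is $\int_Be^{-w(t)}\,dt$ in both cases, so we must show that
$\Avg Z_n$ tends to this integral.

For $j\ge0$, the set $\{(t,u):t\in B,\ u\in(0,w(t)]^j\}$ is bounded and convex,
with volume $\int_Bw(t)^j\,dt$. Applying \eqref{eq:corr} to it and dividing by
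$j!$ gives
\begin{equation}\label{eq:binom}
 \Avg\sum_{t\in B\cap X_n^\ell}\binom{M_n(t)}j
 \longrightarrow\int_B\frac{w(t)^j}{j!}\,dt.
\end{equation}
Now $\sum_{j=0}^J(-1)^j\binom Mj$ equals $1$ if $M=0$, and equals
$(-1)^J\binom{M-1}J$ if $M\ge1$. It is therefore at least $\ind(M=0)$ for even
$J$, and at most $\ind(M=0)$ for odd $J$. By \eqref{eq:binom}, the number
\[
 \int_B\sum_{j=0}^J\frac{(-w(t))^j}{j!}\,dt
\]
is at least $\limsup\Avg Z_n$ for even $J$, and at most $\liminf\Avg Z_n$ for odd
$J$. As $J\to\infty$ it tends to $\int_Be^{-w(t)}\,dt$, because $B$ and $w$ are
bounded.
\end{proof}

The nonempty ordered pieces that arise in this proof are the regions called
$\Theta$ in \cite[Section 4]{FKR}. So, as in that paper, the hypothesis is needed
only for those regions.

\section{Preliminaries}\label{sec:prelim}

Let $S_p:=\{a^2+b^2:a,b\in\ZZ_p\}$. The following facts are elementary, and we
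include their proofs for completeness.

\begin{lemma}\label{lem:local}
Let $\bh$ be a set of $k\ge1$ integers.

\textup{(a)} We have $\delta_{\bh}(p)=\mu_p\big(\bigcap_{h\in\bh}(S_p-h)\big)$.

\textup{(b)} For nonzero $t\in\ZZ_p$,
\[
 \ind_{S_p}(t)=
 \begin{cases}
  \sum_{v\ge0}\ind(t\equiv2^v\bmod2^{v+2})&\text{if }p=2,\\[3pt]
  \sum_{v\ge0}(-1)^v\,\ind(t\equiv0\bmod p^v)&\text{if }p\equiv3\bmod4.
 \end{cases}
\]
In particular, $\delta_{\{0\}}(2)=1/2$, and $\delta_{\{0\}}(p)=p/(p+1)$ for odd $p$.

\textup{(c)} If $p$ is odd and the elements of $\bh$ are distinct modulo $p$, then
$\delta_{\bh}(p)/\delta_{\{0\}}(p)^k=1+O_k(p^{-2})$.
\end{lemma}

\begin{proof}
(a) The quotient in \eqref{eq:delta} is the measure of
$\bigcap_{h\in\bh}(S_p+p^\alpha\ZZ_p-h)$. Since $S_p$ is compact, these sets
decrease to $\bigcap_{h\in\bh}(S_p-h)$.

(b) Let $p\equiv3\bmod4$. Every unit is a sum of two squares modulo $p$, and so
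lies in $S_p$ by Hensel's lemma. Also $S_p\cap p\ZZ_p=p^2S_p$, as $-1$ is not a
square modulo $p$. Hence $t\in S_p$ exactly when its valuation is even, which is
what the alternating sum detects.

Let $p=2$. Units congruent to $1$ modulo $8$ are squares, so every unit congruent
to $1$ modulo $4$ has the form $a^2$ or $a^2+4$. No unit congruent to $3$ modulo
$4$ lies in $S_2$. The identity $2(a^2+b^2)=(a+b)^2+(a-b)^2$ gives
$S_2\cap2\ZZ_2=2S_2$. Hence $t\in S_2$ exactly when $t\in2^v(1+4\ZZ_2)$ for some,
necessarily unique, $v\ge0$. Integrating the two formulas gives the densities.

(c) The complement of $S_p$ lies in $p\ZZ_p$ and has measure $1/(p+1)$. Its
translates by $-h$, for $h\in\bh$, are therefore disjoint. So the ratio is
$\big(1-\frac k{p+1}\big)\big(1-\frac1{p+1}\big)^{-k}=1+O_k(p^{-2})$.
\end{proof}

\section{Proof of Proposition \ref{prop:mean}}\label{sec:proof}

Let $z\ge3$, and recall that $p\not\equiv1\bmod4$ throughout. Put
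\[
 G:=\prod_{p\le z}\ZZ_p,\qquad \mu:=\prod_{p\le z}\mu_p,\qquad
 S:=\prod_{p\le z}S_p,\qquad \delta:=\mu(S),
\]
and embed $\ZZ$ diagonally in $G$. For integers $h_1,\ldots,h_j$, define
\[
 T(h_1,\ldots,h_j):=\delta^{-j}\,\mu\Big(\bigcap_{i=1}^j(S-h_i)\Big).
\]
Thus $T=1$ when $j=0$ or $j=1$. By Lemma \ref{lem:local}(a), if the $h_i$ are
distinct, then $T(h_1,\ldots,h_j)$ is the product of the factors of
$\fS_{\{h_1,\ldots,h_j\}}$ with $p\le z$. We show that adding one more shift
leaves $T$ unchanged on average.

\begin{lemma}\label{lem:key}
For each $j\ge1$ there is a constant $A_j$ such that, uniformly in $z\ge3$, in
integers $h_1,\ldots,h_{j-1}$, and in finite sets $I$ of consecutive integers,
\[
 \sum_{h_j\in I}\big(T(h_1,\ldots,h_j)-T(h_1,\ldots,h_{j-1})\big)
 \ll_j(\log z)^{A_j}.
\]
\end{lemma}

\begin{proof}
Let $\cD$ be the set of positive integers composed of our primes $p\le z$. For
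$q\in\cD$, a \emph{class modulo $q$} is a set $a+qG$ with $a\in\ZZ$; it has
measure $1/q$. By the Chinese remainder theorem, $a+qG$ and $b+q'G$ meet if and
only if $a\equiv b\bmod(q,q')$, and they then meet in a class modulo $[q,q']$.

Multiplying the formulas of Lemma \ref{lem:local}(b) over $p\le z$, we obtain
\begin{equation}\label{eq:expand}
 \ind_S=\sum_{d\in\cD}\varepsilon_d\ind_{U_d}\quad\text{almost everywhere},
\end{equation}
where $\varepsilon_d=\pm1$ and $U_d$ is a class modulo $4d$.

Fix $d_1,\ldots,d_j\in\cD$, and put $U:=U_{d_j}$ and
$Y:=\bigcap_{i<j}(U_{d_i}-h_i)$, so that $Y=G$ if $j=1$. We claim that
\begin{equation}\label{eq:classes}
 \Big|\sum_{h_j\in I}\Big(\mu\big(Y\cap(U-h_j)\big)-\mu(Y)\mu(U)\Big)\Big|
 \le\frac1{[d_1,\ldots,d_j]}.
\end{equation}
This is clear if $Y$ is empty. Otherwise $Y$ is a class modulo
$q:=[4d_1,\ldots,4d_{j-1}]$ (with $q=1$ if $j=1$), and $U$ is a class modulo
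$q':=4d_j$. So $\mu(Y\cap(U-h_j))$ equals $1/[q,q']$ when $h_j$ lies in a certain
residue class modulo $(q,q')$, and vanishes otherwise. That class has
$\#I/(q,q')+\theta$ members in $I$, where $|\theta|\le1$. Since
$(q,q')[q,q']=qq'$, the sum in \eqref{eq:classes} equals $\theta/[q,q']$, and the
claim follows.

The right-hand side of \eqref{eq:classes} is summable: by Mertens' bound,
\[
 L:=\sum_{d_1,\ldots,d_j\in\cD}\frac1{[d_1,\ldots,d_j]}
 =\prod_{p\le z}\sum_{v\ge0}\frac{(v+1)^j-v^j}{p^v}
 =\prod_{p\le z}\Big(1+O_j\Big(\frac1p\Big)\Big)
 \ll_j(\log z)^{O_j(1)}.
\]
Both $\mu(Y\cap(U-h_j))$ and $\mu(Y)\mu(U)$ are at most $1/[d_1,\ldots,d_j]$. We
may therefore insert \eqref{eq:expand} into the definitions of $T$ and $\delta$
and integrate term by term, obtaining
\begin{multline*}
 \delta^j\big(T(h_1,\ldots,h_j)-T(h_1,\ldots,h_{j-1})\big)\\
 =\sum_{d_1,\ldots,d_j\in\cD}\varepsilon_{d_1}\cdots\varepsilon_{d_j}
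 \Big(\mu\big(Y\cap(U-h_j)\big)-\mu(Y)\mu(U)\Big).
\end{multline*}
By \eqref{eq:classes}, the sum in the lemma is at most $\delta^{-j}L$ in absolute
value. Finally, Lemma \ref{lem:local}(b) gives
$\delta^{-1}\le2\prod_{p\le z}(1+1/p)\ll\log z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Implied constants may depend on $k$ and $\sC$. Choose $c\ge1$ with
$\sC\subseteq(0,c]^k$. Let $y\ge3$, and put $z:=cy$ and $\cH:=y\sC\cap\ZZ^k$. In
the argument of $T$, the symbol $\bo$ stands for an initial entry $0$ if
$\bo=\{0\}$, and for no entry otherwise.

For $(h_1,\ldots,h_k)\in\cH$, the elements of $\bo\cup\bh$ lie in $[0,z]$, so they
are distinct modulo every $p>z$. Lemma \ref{lem:local}(c) gives
\begin{equation}\label{eq:tail}
 \fS_{\bo\cup\bh}=(1+O(1/y))\,T(\bo,h_1,\ldots,h_k).
\end{equation}
Since $T(\bo)=1$,
\[
 T(\bo,h_1,\ldots,h_k)-1
 =\sum_{j=1}^k\big(T(\bo,h_1,\ldots,h_j)-T(\bo,h_1,\ldots,h_{j-1})\big).
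\]
To sum the $j$th term over $\cH$, fix all coordinates other than $h_j$. There are
at most $z^{k-1}$ ways to do so. By convexity, $h_j$ then runs over a set of
consecutive integers, and Lemma \ref{lem:key} applies. With
$A:=\max(0,A_1,\ldots,A_{k+1})$, we conclude that
\begin{equation}\label{eq:sumT}
 \sum_{(h_1,\ldots,h_k)\in\cH}T(\bo,h_1,\ldots,h_k)
 =\#\cH+O\big(y^{k-1}(\log y)^A\big).
\end{equation}
Moreover $\#\cH=y^k\vol(\sC)+O(y^{k-1})$, as one sees by replacing summation with
integration one coordinate at a time: every line meets $y\sC$ in an interval,
whose length and number of integer points differ by at most $1$. As $T\ge0$, the
proposition follows from \eqref{eq:tail} and \eqref{eq:sumT}.
\end{proof}

\end{document}
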